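\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Pt}{\mathbf{P}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\SER}{\mathsf{succ}\text{-}\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Same}{\mathsf{Same}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
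\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Without Confounding, Causal Reasoning Is Provably Harder\\ than Probabilistic Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moss\'e, Ibeling, and Icard showed that satisfiability is no harder for causal probability logics than for purely probabilistic ones. Their models allow arbitrary hidden confounding. We show that the conclusion is reversed, without any complexity-theoretic hypothesis, under each of the two standard forms of the assumption that there is no such confounding. Neither assumption changes probabilistic reasoning, whose additive fragment remains $\NP$-complete. Under both, interventional reasoning is $\ER$-complete. Counterfactual reasoning is $\NEXP$-complete under Pearl's independent errors. Under Robins's single-world independence it is complete for the exponential analogue of $\ER$ when the ranges of the variables are given, and it is \emph{undecidable} when they are only required to be finite. Thus Robins's model has no complete calculus, while Pearl's is decidable. Already with four variables, the sharp bound on a counterfactual probability in Robins's model cannot be approximated by any algorithm, and some bounds that hold in every discrete model fail in a continuous one.
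\end{abstract}

\section{Motivation and Preview}\label{sec:intro}

Causal questions come in three grades \citep{Pearl2009,BCII}. We may ask how likely an outcome is, how likely it would be under an intervention, or how the outcomes of different interventions are related for one and the same individual. Each grade is more expressive than the last. It is natural to expect that each is also harder to reason about, in the sense that it takes more computation to decide whether a conclusion follows from a set of premises.

\citet{MII} put this expectation to the test and found it to be false. In their languages satisfiability is $\NP$-complete if probabilities can only be compared or added, and $\ER$-complete if they can be conditioned or multiplied. The grade of the question makes no difference. This is a theorem about all recursive causal models, including those in which every variable shares hidden causes with every other. In that class an experiment need bear little relation to what is observed, and so investigators routinely assume more. Above all they assume that the variables under study are free of unmeasured confounding.

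There are two standard ways to say this. \citet{Pearl2009} takes the error terms of the structural equations to be mutually independent. \citet{Robins1986} requires independence only among potential outcomes that belong to a single hypothetical experiment. The two models agree about all observations and experiments. Whether one should accept Pearl's additional ``cross-world'' independences is a long-standing dispute \citep{RR2011,RR2013,WRR}.

\begin{example}[No effect on the untreated]\label{ex:untreated}
Let $S$ be a binary treatment, received by half of a population, and write $Y_{S=s}$ for the outcome that an individual would have under treatment $s$. Suppose that the treatment would have made no difference to anyone who went without it:
\[
\Pt\big(S=0\rightarrow Y_{S=1}=Y_{S=0}\big)=1 .
\]
With arbitrary confounding, nothing follows about the treated. With independent errors, $S$ is independent of the pair $(Y_{S=0},Y_{S=1})$, so the treatment makes no difference to anyone. In Robins's model $S$ is independent of each member of the pair separately. It follows that the two members have the same \emph{distribution}, but they need not be equal. For instance, take $S$ and $W$ to be independent fair bits, with $Y_{S=0}=W$ and $Y_{S=1}=W+S \bmod 2$.
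\end{example}

In the example, a statement about the probability of one event forces an equation between two entire distributions, however many values $Y$ has. No purely probabilistic statement of comparable length does this. We show that the effect has large consequences. Below, the \emph{ranges} of the variables are either listed in the input or free, meaning that they may be arbitrary finite sets.

\begin{theorem}[Informal]\label{thm:main}
Satisfiability is complete for the classes in the following table. An entry $\NP/\ER$ means $\NP$ for additive languages and $\ER$ for multiplicative ones.
\begin{center}\upshape\small
\begin{tabular}{l|cccc}
 & probabilistic & interventional & counterfactual, & counterfactual,\\
 & & & listed ranges & free ranges\\ \hline
arbitrary confounding & $\NP/\ER$ & $\NP/\ER$ & $\NP/\ER$ & $\NP/\ER$\\
independent errors & $\NP/\ER$ & $\ER$ & $\NEXP$ & $\NEXP$\\
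single-world independence & $\NP/\ER$ & $\ER$ & $\SER$ & $\RE$ (undecidable)
\end{tabular}
\end{center}
\end{theorem}

The first row is essentially the theorem of \citet{MII}. The other two rows use their languages, with no summation operator and no causal graph in the input. Our one addition is the atom ``these two potential outcomes are equal,'' which for listed ranges is just an abbreviation. Since $\NP\neq\NEXP$ and $\ER\neq\SER$ are theorems, the table shows outright that counterfactual reasoning is harder than probabilistic reasoning. Its last column also separates the two frameworks. Pearl's cross-world assumptions make the logic decidable, and without them it cannot even be axiomatized.

One might hope that undecidability comes only from asking exact questions, or that it disappears when one wants numerical bounds. Our second result shows otherwise.

\begin{theorem}[Informal]\label{thm:bounds}
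Under single-world independence, with four variables in a known order:
\begin{enumerate}
\item No algorithm approximates the sharp upper bound on the probability of a counterfactual event, given the distribution of one variable in one experiment.
\item There is such an event whose probability is bounded away from $1$ over all discrete models, but equals $1$ in a model with real-valued variables.
\end{enumerate}
\end{theorem}

\subsubsection*{Relation to previous work}
The languages go back to \citet{FHM} and \citet{II20}. Later work found higher complexity by adding a summation operator. With summation and multiplication, all three grades are $\SER$-complete \citep{ZBL,IIM,DZBL}. With summation and addition alone they are complete for $\NP^{\mathsf{PP}}$, $\mathsf{PSPACE}$, and $\NEXP$, respectively \citep{DZBL}. That is the closest earlier answer to our question, but no two of these classes are known to differ. \citet{BDLZ25} study languages with summation when a graph is part of the input. We know of no earlier unconditional separation between the grades, and of no earlier complexity classification for Robins's model.

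Implication among conditional independence statements is undecidable for unbounded finite ranges \citep{Li,KY}. Those proofs, like ours, encode finite algebraic structures by random variables. There, however, the purely probabilistic problem is already undecidable, whereas here it is in $\NP$ or $\ER$. Theorem~\ref{thm:bounds} rests on the work of \citet{BCLV} and \citet{BCV} on the Aldous--Lyons conjecture, which in turn builds on $\mathsf{MIP}^*=\RE$ \citep{MIPRE}. Our part is a robust translation of their subgroup tests into causal models. For undecidability alone, the classical theorem of \citet{Slobodskoi} suffices. Applying Carath\'eodory's theorem to one source of noise at a time is an idea we take from \citet{RGW}; see also \citet{ZTB}.

\subsubsection*{Overview of the paper}
The languages and models are defined in \S\ref{sec:lang}. In \S\ref{sec:complexity} we state the theorems formally and list the results that we import. The proofs occupy \S\ref{sec:results}, and \S\ref{sec:conclusion} discusses what remains open.

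\section{Introducing the Languages and Models}\label{sec:lang}

\subsection{Syntax}

An input consists of a finite list of variables and a formula $\varphi$ about them. Values are natural numbers. With \emph{listed ranges}, the input also writes out a finite range, containing $0$ and $1$, for each variable. With \emph{free ranges}, a model may choose any common finite range that contains $0$, $1$, and the constants in $\varphi$.

An \emph{intervention} $\alpha$ assigns constant values to some of the variables. The \emph{potential outcome} $V_\alpha$ is the value of $V$ under $\alpha$, and we drop the subscript when $\alpha$ is empty. An \emph{event} is a Boolean combination of atoms $V_\alpha=c$ and $V_\alpha=W_\beta$. The first atom is written $[\alpha]V=c$ by \citet{MII}. With listed ranges, the second is a short disjunction of conjunctions of atoms of the first kind.

A \emph{formula} is a Boolean combination of inequalities $\mathbf t\geq\mathbf t'$. There are four choices of terms $\mathbf t$:
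\begin{itemize}[nosep]
\item comp: single probabilities $\Pt(\epsilon)$ of events;
\item lin: sums of these;
\item cond: conditional probabilities $\Pt(\epsilon\mid\epsilon')$, taken to be $1$ if $\Pt(\epsilon')=0$;
\item poly: sums and products of probabilities.
\end{itemize}
We call comp and lin \emph{additive}, and cond and poly \emph{multiplicative}. A formula is \emph{probabilistic} if all its interventions are empty. It is \emph{interventional} if within each probability, conditional or not, all atoms use the same intervention. The \emph{counterfactual} language has no restriction.

The language comp embeds in the other three. It can express $\Pt(\epsilon)=1$ as $\Pt(\epsilon)\geq\Pt(\top)$, and $\Pt(\epsilon)=\frac12$ as $\Pt(\epsilon)=\Pt(\neg\epsilon)$. In all four languages, $\varphi$ amounts to a Boolean combination, of polynomial length, of polynomial inequalities in some probabilities $\Pt(\epsilon_1),\dots,\Pt(\epsilon_m)$. We call these its \emph{basic probabilities}, and reserve $m$ for their number.

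\subsection{Semantics}

We write $v_{<i}$ for $(v_1,\dots,v_{i-1})$, and similarly $v_{\leq i}$ and $v_{>i}$.

\begin{definition}
A \emph{model} consists of an ordering $V_1\prec\dots\prec V_n$ of the variables, finite ranges $R_1,\dots,R_n$, and jointly distributed random functions
\[
F_i:R_1\times\dots\times R_{i-1}\to R_i\qquad(i=1,\dots,n).
\]
If $\alpha$ assigns a value to $V_i$, then $(V_i)_\alpha$ is that value. Otherwise $(V_i)_\alpha=F_i\big((V_1)_\alpha,\dots,(V_{i-1})_\alpha\big)$. Events and formulas are evaluated in the obvious way.
\end{definition}

This is a recursive structural causal model in which the exogenous variables have been absorbed into the functions: $F_i=f_{V_i}(\cdot,\mathbf U)$. An argument of $F_i$ is called a \emph{history}.

\begin{definition}
A model has \emph{independent errors} (is an $\IE$ model) if $F_1,\dots,F_n$ are mutually independent. It has \emph{single-world independence} (is an $\SW$ model) if, for each $v\in R_1\times\dots\times R_n$, the random variables
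\[
F_1(v_{<1}),\ F_2(v_{<2}),\ \dots,\ F_n(v_{<n})
\]
are mutually independent. We say that these variables lie \emph{along the path $v$}.
\end{definition}

Every $\IE$ model is an $\SW$ model. In the literature $\IE$ models are called Markovian, or NPSEM-IE, and $\SW$ models are called FFRCISTG models \citep{RR2013}. We use both with the complete graph on the order, so that no edge is assumed absent. Note that the assumption concerns the variables in the input. It would be empty if further variables could be added at will, since these could serve as confounders.

\subsection{Three Basic Facts}

The \emph{kernel} of a model is the family $\kappa_i(a\mid h)=\prob(F_i(h)=a)$. For a history $h$ of length $i$, let
\[
\kappa(y\mid h)=\prod_{j>i}\kappa_j(y_j\mid h,y_{i+1},\dots,y_{j-1})
\]
be the law of the continuation $y=(y_{i+1},\dots,y_n)$.

\begin{lemma}[Kernels]\label{lem:kernel}
Every family of distributions $\kappa_i(\cdot\mid h)$ is the kernel of an $\IE$ model. In an $\SW$ model:
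\begin{enumerate}[label=(\alph*)]
\item For each $v$ that agrees with $\alpha$, the probability that $(V_i)_\alpha=v_i$ for all $i$ is the product of $\kappa_i(v_i\mid v_{<i})$ over those $i$ for which $\alpha$ does not assign $V_i$.
\item Given $V_{\leq i}=(h,x)$, the tuple $V_{>i}$ has law $\kappa(\cdot\mid h,x)$, and $(V_{>i})_{V_i=x'}$ has law $\kappa(\cdot\mid h,x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, draw all the values $F_i(h)$ independently. The event in (a) prescribes values for variables along the path $v$. Likewise the event that $V_{\leq i}=(h,x)$ and $(V_{>i})_{V_i=x'}=y$ prescribes values for the variables along the path $(h,x',y)$. Both probabilities therefore factor. The case $x'=x$ gives the law of $V_{>i}$.
\end{proof}

Part (a) is Robins's g-formula. It shows that the same interventional formulas are satisfiable in $\IE$ and $\SW$ models. It also shows that every joint distribution of $V_1,\dots,V_n$ comes from an $\IE$ model, in any order. So neither assumption affects probabilistic formulas.

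\begin{lemma}[Cutting Down Ranges]\label{lem:cut}
Take a model of $\varphi$ with free ranges. Suppose that $R'$ is a subset of its range which contains $0$, $1$, and the constants of $\varphi$, and which almost surely contains $V_\alpha$ for every variable $V$ and every $\alpha$ in $\varphi$. Then $\varphi$ has a model with range $R'$, which is $\IE$ or $\SW$ if the original is.
\end{lemma}
\begin{proof}
Restrict each $F_i$ to histories over $R'$, and replace outputs outside $R'$ by $0$. The relevant $V_\alpha$ are almost surely unchanged, and functions of independent variables are independent.
\end{proof}

Values other than $0$, $1$, and the constants can also be renamed injectively. Moreover, satisfiability for binary variables reduces to satisfiability with free ranges: conjoin $\Pt(V_\alpha=0\vee V_\alpha=1)=1$ for all $V$ and all $\alpha$ in $\varphi$, and apply the lemma.

\begin{lemma}[Forcing the Order]\label{lem:order}
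For interventional or counterfactual formulas, over $\IE$ or $\SW$ models, satisfiability in a prescribed order reduces in polynomial time to satisfiability in some order.
\end{lemma}
\begin{proof}
Let the order be $V_1\prec\dots\prec V_n$. Add two variables $O$ and $V_0$, binary if ranges are listed. Conjoin to $\varphi$, for $b\in\{0,1\}$ and $1\leq i\leq n$,
\[
\Pt(O=0)=1,\qquad \Pt\big((V_0)_{O=b}=b\big)=1,\qquad \Pt\big((V_i)_{O=1,V_{i-1}=b}=b\big)=1 .
\]
No variable responds to an intervention on a later one, so any model has $O\prec V_0\prec\dots\prec V_n$. Under interventions on the original variables $O=V_0=0$ almost surely. Hence the functions $F_i(0,0,\cdot)$ form a model of $\varphi$ in the same class.

Conversely, extend a model of $\varphi$ as follows. Put $O=0$ and let $V_0$ copy $O$. Let $V_i$ use its old function if $O=0$. Otherwise let it return $1$ if $V_{i-1}=1$, and $0$ if not. The new functions are determined by the respective old ones. Along any path their values are constants or the values along one old path. So both classes are preserved.
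\end{proof}

We may therefore prescribe the order in proving lower bounds. In proving upper bounds we can guess it.

\section{Introducing the Complexity Classes}\label{sec:complexity}

The class $\ER$ consists of the problems that reduce in polynomial time to deciding existential sentences about the ordered field of real numbers. For $\SER$, the sentence may be exponentially long and described by a circuit \citep{ZBL}. Equivalently, $\SER$ is nondeterministic exponential time on a real RAM \citep{BDLZ24}. The class $\RE$ consists of the recursively enumerable problems. We have
\[
\NP\subseteq\ER\subseteq\mathsf{PSPACE}\subseteq\NEXP\subseteq\SER .
\]
It is known that $\NP\neq\NEXP$ \citep{SFM} and $\ER\neq\SER$ \citep{BDLZ24}. Both $\NP$ and $\ER$ are closed under nondeterministic polynomial-time many-one reductions, or \emph{$\NP$-reductions} \citep{tenCate}. Completeness below refers to ordinary deterministic many-one reductions.

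\begin{thmone}
The following hold whether or not the order of the variables is prescribed.
\begin{enumerate}
\item Over $\IE$ or $\SW$ models, with listed or free ranges, probabilistic satisfiability is $\NP$-complete for additive languages and $\ER$-complete for multiplicative ones.
\item Over $\IE$ or $\SW$ models, with listed or free ranges, interventional satisfiability is $\ER$-complete in all four languages.
\item Over $\IE$ models, with listed or free ranges, counterfactual satisfiability is $\NEXP$-complete in all four languages.
\item Over $\SW$ models, in all four languages, counterfactual satisfiability is $\SER$-complete with listed ranges and $\RE$-complete with free ranges.
\end{enumerate}
The lower bounds for listed ranges hold for binary variables. Undecidability holds for four variables in a prescribed order.
\end{thmone}

For the second theorem, fix variables $S\prec Z\prec X\prec Y$ with free ranges. Given an event $\epsilon$ and an integer $k\geq1$, let $\val(\epsilon,k)$ be the supremum of $\prob(\epsilon)$ over the $\SW$ models in which $X_{S=0,Z=0}$ is uniform on $\{0,\dots,k-1\}$.

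\begin{thmtwo}
\leavevmode
\begin{enumerate}
\item No algorithm, given $\epsilon$, $k$, and a rational $\gamma>0$, computes $\val(\epsilon,k)$ to within $\gamma$.
\item There are $\epsilon$ and $k$ such that $\val(\epsilon,k)<1$, even if countable ranges are allowed, although $\prob(\epsilon)=1$ in an $\SW$ model with real-valued variables that meets the same uniformity constraint.
\end{enumerate}
\end{thmtwo}

\subsection{Complete Problems}

We use the following known results.

\begin{fact}[\citealt{FHM,MII}]\label{fact:source}
Over all models with listed ranges, probabilistic and counterfactual satisfiability are $\NP$-complete for additive languages and $\ER$-complete for multiplicative ones. The lower bounds hold for binary variables.
\end{fact}

\begin{fact}[\citealt{AAM}]\label{fact:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $x_a+x_b=x_c$ and $x_ax_b=1$ has a solution in $[\frac12,2]$.
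\end{fact}

\begin{fact}[\citealt{BFL}]\label{fact:oracle}
Given a Boolean formula $\Phi$, it is $\NEXP$-complete to decide whether there is a function $A:\{0,1\}^N\to\{0,1\}$ such that $\Phi\big(j,q_1,q_2,q_3,A(q_1),A(q_2),A(q_3)\big)$ holds for all $j\in\{0,1\}^M$ and $q_1,q_2,q_3\in\{0,1\}^N$.
\end{fact}

\begin{fact}[\citealt{ZBL}]\label{fact:succ}
Consider unknowns $x_a$, with addresses $a\in\{0,1\}^N$, and equations of the three types $x_a=\frac18$, $x_a+x_b=x_c$, and $x_ax_b=x_c$. Suppose that Boolean circuits compute, from $j\in\{0,1\}^M$, the addresses in the $j$th equation of each type. Given the circuits, it is $\SER$-complete to decide whether the system has a solution in $[-\frac18,\frac18]$.
\end{fact}

\subsection{Tests on Permutations}

Fix a nonempty finite set of generators. A \emph{letter} is a generator or its formal inverse, and a \emph{word} is a string of letters. A \emph{finite action} assigns to each generator a permutation of a nonempty finite set $\Omega$. Each word $w$ then determines a permutation $\sigma_w$, with $\sigma_{g^{-1}}=\sigma_g^{-1}$ and $\sigma_{gw}=\sigma_g\circ\sigma_w$. A \emph{test} $D$ is a Boolean combination of atoms ``$w$ fixes the point.'' A point $z\in\Omega$ \emph{passes} if $D$ is true when each such atom is read as $\sigma_w(z)=z$.

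\begin{fact}[\citealt{BCLV,BCV}]\label{fact:AL}
From a Turing machine $T$ one can compute a test $D_T$ and a rational $\lambda_T>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $T$ halts, then in some finite action every point passes $D_T$.
\item If $T$ does not halt, then in every finite action at least a fraction $\lambda_T$ of the points fail $D_T$.
\item For some $T$ that does not halt, almost every point passes $D_T$ in some measure-preserving action on a standard probability space.
\end{enumerate}
\end{fact}

Parts (a) and (b) are in \citet[\S7]{BCLV}, completed by the main theorem of \citet{BCV}. A subgroup test there is a distribution over finitely many Boolean conditions, and $D_T$ is the conjunction of those with positive weight. Part (c) follows in a standard way. By the first main theorem of \citet{BCLV}, the best value of a subgroup test over all invariant random subgroups can be computably approximated from above. Non-halting is not recursively enumerable, so this value is $1$ for some $T$ that does not halt. It is attained, by compactness. Finally, every invariant random subgroup is the stabilizer of a random point in a measure-preserving action \citep{AGV}.

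\section{Our results}\label{sec:results}

The reduction of \citet{MII} works because a satisfiable formula has a model with few possible states. We first determine how much of this survives, which gives the upper bounds. We then show that $\SW$ models can couple different worlds almost at will, and use this for the lower bounds with listed ranges. Last comes the encoding of permutations.

\subsection{Small Models}

\begin{lemma}[Sparse Kernels]\label{lem:sparse}
If an interventional formula has an $\SW$ model, then it has an $\IE$ model in which, under each intervention, at most $1+nm$ assignments have positive probability.
\end{lemma}
\begin{proof}
Fix all kernels except $\kappa_i$. By Lemma~\ref{lem:kernel}(a), each basic probability is an affine function of $\kappa_i$. Let $H$ be the number of histories for $V_i$. The choices of $\kappa_i$ that preserve all $m$ basic probabilities form a nonempty polytope, defined by nonnegativity and $H+m$ linear equations. A vertex of this polytope has at most $H+m$ nonzero entries. Replacing $\kappa_i$ by a vertex, we obtain
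\[
\sum_h\big(|\operatorname{supp}\kappa_i(\cdot\mid h)|-1\big)\leq m .
\]
Do this for $i=1,\dots,n$ in turn. Under any intervention, the number of histories with positive probability now grows by at most $m$ at each of the $n$ steps. Take an $\IE$ model with the resulting kernel.
\end{proof}

\begin{proposition}\label{prop:int}
Interventional satisfiability over $\IE$ or $\SW$ models is $\ER$-complete in all four languages, with listed or free ranges.
\end{proposition}
\begin{proof}
\textbf{Membership:} Let $\alpha_j$ be the intervention in the $j$th basic probability. Guess the order, and for each $j$ a set $W_j$ of at most $1+nm$ assignments that agree with $\alpha_j$. With free ranges the values can be taken to have polynomially many bits, by Lemma~\ref{lem:cut} and renaming. Introduce an unknown $x_h\geq0$ for each nonempty prefix $h$ of a guessed assignment. Let $\pi_j(v)$ be the product of $x_{v_{\leq i}}$ over the $i$ not assigned by $\alpha_j$. Require that
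\[
\sum_a x_{ha}\leq1\quad\text{for each history }h,\qquad \sum_{v\in W_j}\pi_j(v)=1\quad\text{for each }j,
\]
and that $\varphi$ hold when $\Pt(\epsilon_j)$ is replaced by the sum of $\pi_j(v)$ over the $v\in W_j$ satisfying $\epsilon_j$.

If $\varphi$ is satisfiable, Lemma~\ref{lem:sparse} provides a guess and a solution. Conversely, given a solution, choose a kernel with $\kappa_i(a\mid h)\geq x_{ha}$. Under $\alpha_j$ it gives each $v\in W_j$ probability at least $\pi_j(v)$. These numbers already sum to $1$, so equality holds, and we have a model of $\varphi$. This is an $\NP$-reduction to a problem in $\ER$.

\textbf{Hardness:} Put $y_a=x_a/2$ in Fact~\ref{fact:inv}. The equations become $y_a+y_b=y_c$ and $y_ay_b=\frac14$, with $y_a\in[\frac14,1]$. Use one pair $A_t\prec B_t$ of binary variables for the constant $\frac14$, one for each unknown, and one for each equation, ordering the pairs consecutively. Write $\Pt_t$ for probability under the intervention $\alpha_t$ that sets all earlier pairs to $0$.

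For the first pair, require the four outcomes to be equally likely. This gives a term with value $\frac14$. For the pair of an unknown, let $y_a$ denote the term $\Pt_t(A_t=1)$, and require $y_a\geq\frac14$. For the pair of an equation, require respectively
\begin{align*}
&\Pt_t(A_t=1\wedge B_t=0)=y_a, && \Pt_t(A_t=1\wedge B_t=1)=y_b, && \Pt_t(A_t=1)=y_c; \quad\text{or}\\
&\Pt_t(A_t=1)=y_a, && \Pt\big((B_t)_{\alpha_t,A_t=1}=1\big)=y_b, && \Pt_t(A_t=1\wedge B_t=1)=\tfrac14 .
\end{align*}
These are statements of comp. The first line implies $y_a+y_b=y_c$, and by Lemma~\ref{lem:kernel}(a) the second implies $y_ay_b=\frac14$. Conversely, any solution is realized by a kernel in which each pair ignores the earlier pairs.
\end{proof}

\begin{proposition}\label{prop:upper}
Counterfactual satisfiability over $\IE$ models is in $\NEXP$, with listed or free ranges. Over $\SW$ models it is in $\SER$ with listed ranges, and in $\RE$ with free ranges.
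\end{proposition}
\begin{proof}
In an $\IE$ model, the vector of basic probabilities is an average, over the law of $F_i$, of the vectors obtained by fixing $F_i$. By Carath\'eodory's theorem we can keep the vector unchanged while making $F_i$ take at most $m+1$ values $f_{i,0},\dots,f_{i,m}$. Do this for each $i$ in turn.

There are now $(m+1)^n$ tuples of functions. Evaluating the interventions of $\varphi$ on all of them consults at most $n|\varphi|(m+1)^n$ entries of the function tables. We may set the other entries to $0$. With free ranges we may also cut down and rename the values so that they have polynomially many bits. In exponential time, guess the order and these entries. Each basic probability is then an explicit polynomial in the $n(m+1)$ weights $\prob(F_i=f_{i,s})$. What remains is an existential sentence with polynomially many unknowns and polynomials, whose degrees and coefficient lengths are polynomial. It can be decided in exponential time \citep{Renegar}.

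For $\SW$ models with listed ranges, let $H=\prod_i|R_i|$. The $\SW$ condition depends only on the $H^2$ numbers $\prob\big(F_i(v_{<i})=a_i\text{ for all }i\big)$. By Carath\'eodory's theorem, we can preserve these and the basic probabilities with a law supported on at most $H^2+m+1$ tuples of functions. A real RAM can guess the order, the tuples, and their weights, and check everything, in exponential time. With free ranges, try each finite range in turn.
\end{proof}

\subsection{Coupling Worlds}

Lemma~\ref{lem:kernel}(b) fixes the laws of the actual continuation and of a counterfactual one. The next lemma says that single-world independence imposes no other constraint on such pairs, even when we consider all of them at once.

\begin{lemma}[Free Coupling]\label{lem:couple}
Let $\kappa$ be a kernel. For each $i$, each history $h$ for $V_i$, and each ordered pair $x\neq x'$ in $R_i$, let $\pi_{h,x,x'}$ be a coupling of $\kappa(\cdot\mid h,x)$ and $\kappa(\cdot\mid h,x')$. Then there is an $\SW$ model with kernel $\kappa$ in which, given $V_{\leq i}=(h,x)$, the pair $\big(V_{>i},(V_{>i})_{V_i=x'}\big)$ has law $\pi_{h,x,x'}$.
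\end{lemma}
\begin{proof}
Draw a full assignment $v$ according to $\kappa$. Given $v$, independently for each $i$ and $x'\neq v_i$, draw $y$ from $\pi_{v_{<i},v_i,x'}$ conditioned on its first coordinate being $v_{>i}$, and put $w^{i,x'}=(v_{<i},x',y)$. Independently of all this and of one another, draw values $G_j(h)$ from $\kappa_j(\cdot\mid h)$. Define
\[
F_j(h)=\begin{cases}
v_j&\text{if }h=v_{<j},\\
w^{i,x'}_j&\text{if }h=w^{i,x'}_{<j}\text{ for some }i<j\text{ and }x'\neq v_i,\\
G_j(h)&\text{otherwise.}
\end{cases}
\]
This is unambiguous, because $i$ must be the first place where $h$ differs from $v$, and $x'=h_i$. The actual values are $v$, and the values under $V_i=x'$ are $w^{i,x'}$. So the couplings are as required.

It remains to show that, for all assignments $u$ and $a$, the event
\[
E=\{F_j(u_{<j})=a_j\text{ for all }j\}
\]
has probability $\prod_j\kappa_j(a_j\mid u_{<j})$. If $a=u$, then $E$ is the event $v=u$, and we are done. Otherwise let $i$ be the first place where $a$ differs from $u$. Let $l$ be the second such place, or $n$ if there is none. Reading the conditions in order of $j$, we see that $E$ is the conjunction of
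\[
v_{\leq i}=a_{\leq i},\qquad w^{i,u_i}_j=a_j\ \ (i<j\leq l),\qquad G_j(u_{<j})=a_j\ \ (j>l).
\]
The first condition has probability $\prod_{j\leq i}\kappa_j(a_j\mid u_{<j})$. Given it, the continuation in $w^{i,u_i}$ has the second marginal of the coupling as its law, namely $\kappa(\cdot\mid u_{\leq i})$. Since $a_j=u_j$ for $i<j<l$, the second condition contributes the factors with $i<j\leq l$. The third is independent of both and contributes the remaining factors.
\end{proof}

For a binary variable $X$, a value $x$, and a set $\mathbf Y$ of later variables, we generalize the premise of Example~\ref{ex:untreated}:
\[
\Same(X,x,\mathbf Y):\qquad \Pt\Big(X=x\rightarrow\bigwedge_{W\in\mathbf Y}W_{X=1-x}=W\Big)=1 .
\]
In an $\SW$ model this implies that \emph{$\mathbf Y$ is independent of $X$ given the predecessors of $X$}. Indeed, suppose that $(h,0)$ and $(h,1)$ both have positive probability. Given $(h,x)$, the tuples $\mathbf Y$ and $\mathbf Y_{X=1-x}$ are equal almost surely. By Lemma~\ref{lem:kernel}(b), the law of the latter is the law of $\mathbf Y$ given $(h,1-x)$.

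We use these statements to build a table with exponentially many entries. Let the order begin with binary \emph{index} variables $I=(I_1,\dots,I_d)$, followed by binary \emph{answer} variables $B_1,\dots,B_r$. For each $t$, fix a possibly empty subtuple $Q^t$ of $I$. Let $\theta$ be the conjunction, over all $j$ and $t$, of
\begin{gather*}
\Pt(I_j=1)=\tfrac12,\qquad
\Same\big(I_j,1,\{I_{j+1},\dots,I_d\}\cup\{B_s:I_j\notin Q^s\}\big),\\
\Same\big(B_t,1,\{B_{t+1},\dots,B_r\}\big).
\end{gather*}

\begin{lemma}[Table Lookup]\label{lem:table}
In an $\SW$ model of $\theta$, the index $I$ is uniform. Given $I$, the answers are independent, and $\prob(B_t=1\mid I)=p_t(Q^t)$ for some functions $p_t$.
\end{lemma}
\begin{proof}
For $j<l$, the law of $I_l$ given $I_{\leq j}$ equals its law given $I_{<j}$. Taking $j=l-1,\dots,1$ shows that $I_l$ is independent of its predecessors, so $I$ is uniform. The same argument, conditional on $I$, shows that the answers are independent. If $I_j\notin Q^t$, then $(I_{>j},B_t)$ is independent of $I_j$ given $I_{<j}$. Every value of $I$ has positive probability, so flipping $I_j$ does not change $\prob(B_t=1\mid I)$.
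\end{proof}

\subsection{Characterization for Listed Ranges}

\begin{proposition}\label{prop:nexp}
Counterfactual satisfiability for comp over binary $\IE$ models is $\NEXP$-hard.
\end{proposition}
\begin{proof}
Take $\Phi$ as in Fact~\ref{fact:oracle}. Let $I=(J,Q^1,Q^2,Q^3)$, with $M+3N$ bits, and let $r=3$. Conjoin to $\theta$ the statement that the following event has probability $1$:
\[
\Phi(I,B_1,B_2,B_3)\ \wedge\ (Q^1=Q^2\rightarrow B_1=B_2)\ \wedge\ (Q^1=Q^3\rightarrow B_1=B_3).
\]

\textbf{Completeness:} Given $A$, let the index bits be independent fair coins that ignore their histories, and let $B_t=A(Q^t)$. This is an $\IE$ model of the formula.

\textbf{Soundness:} In any $\SW$ model of the formula, let $A_t(q)$ be $1$ if $p_t(q)>0$, and $0$ otherwise. By Lemma~\ref{lem:table}, each index occurs with positive probability together with the answers $B_t=A_t(Q^t)$. Hence $A_1=A_2=A_3$, and this function satisfies $\Phi$ everywhere.
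\end{proof}

The proof applies to every class of models between $\IE$ and $\SW$. In $\SW$ models we can do more, and impose equations on the real numbers $p_t(q)$ themselves. The reason is that each index bit has a second, unused comparison, from $0$ to $1$.

\begin{proposition}\label{prop:succ}
Counterfactual satisfiability for comp over binary $\SW$ models is $\SER$-hard.
\end{proposition}
\begin{proof}
In Fact~\ref{fact:succ}, substitute $x_a=(2p(a)-1)/8$, so that $p(a)$ ranges over $[0,1]$. The three types of equation become $L_1=0$, $L_2=0$, and $L_3=0$, where
\begin{gather*}
L_1=b_1-1,\qquad L_2=2b_1+2b_2-2b_3-1,\qquad L_3=(2b_1-1)(2b_2-1)-8(2b_3-1),
\end{gather*}
and $b_1,b_2,b_3$ are the values of $p$ at the addresses concerned. Put also $L_4=b_1-b_2$ and $L_5=b_1-b_3$.

Let $I=(\tau,J,Q^1,Q^2,Q^3)$, where $\tau$ has three bits. Define $L_I=L_\tau$ in two cases:
\begin{itemize}[nosep]
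\item $\tau\in\{1,2,3\}$, and the addresses of the $J$th equation of type $\tau$ are $Q^1,Q^2,Q^3$ (just $Q^1$ if $\tau=1$);
\item $\tau\in\{4,5\}$ and $Q^1=Q^2=Q^3$.
\end{itemize}
Otherwise let $L_I=0$. The second case forces three functions to coincide. So the system is solvable if and only if there are $p_1,p_2,p_3:\{0,1\}^N\to[0,1]$ such that
\begin{equation}\label{eq:system}
L_I\big(p_1(Q^1),p_2(Q^2),p_3(Q^3)\big)=0\quad\text{for every value of }I .
\end{equation}
Each $L_I$ is affine in each argument separately. On $\{0,1\}^3$ it takes integer values between $-9$ and $9$.

Take $r=8$, with $Q^4,\dots,Q^8$ empty. Read $B_4,\dots,B_8$ as a number $U\in\{0,\dots,31\}$. A circuit of polynomial size computes the bit $G$ that is $1$ exactly when $U<16+L_I(B_1,B_2,B_3)$. Add a variable for each gate, after the answers and in topological order. Our formula is the conjunction of:
\begin{enumerate}[label=(\roman*),nosep]
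\item $\theta$, and $\Pt(B_t=1)=\frac12$ for $4\leq t\leq 8$;
\item the statement that, with probability $1$, every gate has the correct value;
\item $\Pt(G=1)=\frac12$, and $\Same(I_j,0,\{I_{j+1},\dots,I_d,G\})$ for each $j$.
\end{enumerate}

\textbf{Soundness:} By (i), (ii), and Lemma~\ref{lem:table},
\begin{equation}\label{eq:bias}
\prob(G=1\mid I)=\tfrac12+\tfrac1{32}L_I\big(p_1(Q^1),p_2(Q^2),p_3(Q^3)\big).
\end{equation}
By (iii) and the last step of the proof of that lemma, flipping an index bit does not change the left side. It is therefore constantly $\frac12$, which gives \eqref{eq:system}.

\textbf{Completeness:} Given a solution of \eqref{eq:system}, choose the following kernel. The index bits and $B_4,\dots,B_8$ are fair after every history. For $t\leq3$, the answer $B_t$ is $1$ with probability $p_t(Q^t)$. The gates compute correctly. Then \eqref{eq:bias} holds, so $G$ is fair given each value of $I$.

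For every conjunct $\Same(X,x,\mathbf Y)$ and every history $h$, the laws $\kappa(\cdot\mid h,0)$ and $\kappa(\cdot\mid h,1)$ have the same marginal on $\mathbf Y$. In (i), this is because the kernel entries for members of $\mathbf Y$ depend only on $h$ and on other members of $\mathbf Y$. In (iii), it is because the marginal is uniform. So the two laws have a coupling that agrees on $\mathbf Y$. No two conjuncts use the same pair $(X,x)$. Hence Lemma~\ref{lem:couple} realizes all these couplings in one $\SW$ model, with product couplings for the remaining pairs. This model satisfies the formula.
\end{proof}

\subsection{Undecidability}

Fix a test $D$. Let $K$ be a finite set of words that contains the empty word $e$, the words in $D$, and the word $g^{-1}g$ for every letter $g$, and that is closed under deleting the first letter. In particular $K$ contains every letter. Put $k=|K|\geq 5$, and identify $K$ with $\{0,\dots,k-1\}$ so that $e=0$.

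The plan is to devote one world, $S=u$, to each word $u=gw$ in $K$. In that world $Z$ is a random point and $X$ is its image under $g$. A random selector decides how the worlds are coupled. For one of its values they fit together into the orbit of a single point. For each other value, two worlds that should apply the same letter are compared at the same point. A single world carries no information about the selector, and so it must behave in the same way in all of these roles.

For $u\in K$, abbreviate
\[
Z_u=Z_{S=u},\qquad X_u=X_{S=u},\qquad Y_u=Y_{S=u,X=0},\qquad C_u=X_{S=u,Z=0}.
\]
The selector is $C=C_e$. Put $T_e=Z_e$, and $T_u=X_u$ for $u\neq e$. Let $\epsilon_D$ be the conjunction of the following events.
\begin{enumerate}[label=(E\arabic*)]
\item For every $u\in K$: $C_u=C$ and $Y_u=X_u$.
\item For every $u=gw\in K$: if $C=u$, then $Z_u=Z_g$ and $X_u=X_g$.
\item If $C=e$, then $Z_{gw}=T_w$ for every $gw\in K$, and $T_{g^{-1}g}=T_e$ for every letter $g$, and $D$ is true when ``$w$ fixes the point'' is read as $T_w=T_e$.
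\end{enumerate}

\begin{lemma}[From Actions to Models]\label{lem:complete}
If every point passes $D$ in some finite action, then there is an $\SW$ model in which $C$ is uniform on $K$ and $\prob(\epsilon_D)=1$. If almost every point passes in a measure-preserving action on a standard probability space, there is such a model with real-valued variables.
\end{lemma}
\begin{proof}
Take $\Omega$ to be a set of positive integers, or a Borel set of positive reals. Draw a random point $z\in\Omega$ and, independently, a uniform $c\in K$. Put $F_S=0$ and
\begin{align*}
F_Z(s)&=\begin{cases}\sigma_w(z)&\text{if }c=e\text{ and }s=gw\in K,\\ z&\text{otherwise,}\end{cases}\\
F_Y(s,a,x)&=\begin{cases}\sigma_g(a)&\text{if }s=gw\in K\text{ and }a\in\Omega,\\ 0&\text{otherwise,}\end{cases}\\
F_X(s,a)&=\begin{cases}c&\text{if }a=0,\\ F_Y(s,a,0)&\text{otherwise.}\end{cases}
\end{align*}
The functions $F_S$ and $F_Y$ are not random, and $F_X$ depends only on $c$. Since the action preserves the measure, each $F_Z(s)$ is independent of $c$. So this is an $\SW$ model.

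We have $C_u=c$ and $Z_u\in\Omega$, which gives (E1). If $c\neq e$, then every $Z_u$ equals $z$, which gives (E2). If $c=e$, then $Z_{gw}=\sigma_w(z)$ and $T_w=\sigma_w(z)$ for all the words concerned, which gives (E3).
\end{proof}

For the converse we must turn approximately measure-preserving maps into permutations. We use level sets, as in a well-known argument of \citet{Namioka}. Write $d$ for total variation distance and $f_*p$ for the image of a distribution $p$ under $f$.

\begin{lemma}[Rounding]\label{lem:round}
Let $p$ be a distribution on a finite or countable set $R$. For each letter $g$ let $f_g:R\to R$ be a function, and define $f_w$ for words by composition. Let $A$ be the set of $z$ such that $f_{g^{-1}}(f_g(z))=z$ for all letters $g$, and $D$ is true when its atoms are read as $f_w(z)=z$. Suppose that $p(A)\geq1-\rho$ and $d\big((f_g)_*p,p\big)\leq\rho$ for all $g$. Then in some finite action at most a fraction $k^2\rho$ of the points fail $D$.
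\end{lemma}
\begin{proof}
For $t>0$ let $\Omega_t=\{z:p(z)>t\}$. This set is finite, and $\int_0^\infty|\Omega_t|\,dt=1$. Call $z\in\Omega_t$ \emph{good} if $z\in A$ and $f_g(z)\in\Omega_t$ for every letter $g$. Let $b_t$ be the number of other points in $\Omega_t$. Then
\[
\int_0^\infty b_t\,dt\ \leq\ \rho+\sum_g\sum_{z\in A}\big(p(z)-p(f_g(z))\big)^+ .
\]
Each $f_g$ is injective on $A$, and $p(z)\leq((f_g)_*p)(f_g(z))$. So the inner sum is at most
\[
\sum_y\big(((f_g)_*p)(y)-p(y)\big)^+=d\big((f_g)_*p,p\big)\leq\rho .
\]
There are fewer than $k$ letters, so the integral is at most $k\rho$. Hence we can fix $t$ with $\Omega_t\neq\emptyset$ and $b_t\leq k\rho|\Omega_t|$.

For a generator $g$, the pairs $(a,b)\in\Omega_t^2$ with $f_g(a)=b$ and $f_{g^{-1}}(b)=a$ form a partial bijection. Extend it to a permutation $\sigma_g$ of $\Omega_t$. For every good $z$ and every letter $g$, whether a generator or an inverse, we then have $\sigma_g(z)=f_g(z)$.

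Suppose that $\sigma_w(z)$ is good for all $w\in K$. By induction on length, $\sigma_w(z)=f_w(z)$ for all $w\in K$. Also $z\in A$, so $z$ passes $D$. As each $\sigma_w$ is a permutation, the supposition fails for at most $kb_t\leq k^2\rho|\Omega_t|$ points.
\end{proof}

\begin{lemma}[From Models to Actions]\label{lem:sound}
Suppose that an $\SW$ model, with finite or countable ranges, has $C$ uniform on $K$ and $\prob(\epsilon_D)\geq1-\delta$. Then in some finite action at most a fraction $3k^5\delta$ of the points fail $D$.
\end{lemma}
\begin{proof}
Let $p_u$ be the law of $Z_u$, and put $\eta=k^2\delta$.

\emph{Each world computes a function.} For each $z$, the variables $Z_u=F_Z(u)$, $F_X(u,z)$, and $F_Y(u,z,0)$ lie along one path, so they are independent. When $Z_u=z$, the last two are $X_u$ and $Y_u$. Let $h_u(z)$ be a most probable value of $F_X(u,z)$. A variable equals an independent one with probability at most that of its own most probable value. So (E1) gives
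\[
\prob\big(X_u=h_u(Z_u)\big)\ \geq\ \prob(X_u=Y_u)\ \geq\ 1-\delta .
\]
Let $E$ be the event that $\epsilon_D$ holds and $X_u=h_u(Z_u)$ for all $u\neq e$. Then $\prob(E)\geq1-k\delta$.

\emph{No world sees the selector.} The variables $Z_u=F_Z(u)$ and $C_u=F_X(u,0)$ also lie along one path, and $\prob(C_u\neq C)\leq\delta$. Hence, for every set $B$ and every $c\in K$,
\[
\big|\prob(Z_u\in B,\ C=c)-p_u(B)/k\big|\leq2\delta .
\]
Write $\prob_c$ for probability conditional on $C=c$. For all $c,u\in K$ we have shown that
\begin{equation}\label{eq:cond}
\prob_c(E)\geq1-\eta,\qquad\text{and the law of $Z_u$ under $\prob_c$ is within $\eta$ of $p_u$.}
\end{equation}

\emph{Worlds with the same first letter agree.} Let $u=gw$, and work under $\prob_u$. On $E$, condition (E2) gives $Z_u=Z_g$ and $h_u(Z_u)=h_g(Z_u)$. So \eqref{eq:cond} yields
\begin{equation}\label{eq:agree}
p_u\{z:h_u(z)\neq h_g(z)\}\leq2\eta,\qquad d(p_u,p_g)\leq3\eta .
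\end{equation}

\emph{The worlds fit together.} Now work under $\prob_e$. Let $p$ be the law of $Z_e$ under $\prob_e$, put $f_g=h_g$ for each letter $g$, and define $f_w$ and $A$ as in Lemma~\ref{lem:round}. By \eqref{eq:cond} and \eqref{eq:agree}, for each $u=gw$ we have $h_u(Z_u)=f_g(Z_u)$ except with probability $3\eta$. So with probability at least $1-3k\eta$, all these equations hold together with $E$. In that case (E3) gives
\[
T_{gw}=X_{gw}=f_g(Z_{gw})=f_g(T_w).
\]
Thus $T_w=f_w(Z_e)$ for all $w\in K$, and the rest of (E3) says that $Z_e\in A$. Hence $p(A)\geq1-3k\eta$.

\emph{The functions nearly preserve $p$.} Let $g$ be a letter and $u=g^{-1}g$. Still under $\prob_e$, on $E$ we have $Z_g=Z_{g^{-1}}=Z_e$ and $Z_u=T_g=f_g(Z_e)$. By \eqref{eq:cond},
\[
d\big((f_g)_*p,\ p_u\big)\leq2\eta,\qquad d(p_{g^{-1}},p)\leq2\eta .
\]
The first letter of $u$ is $g^{-1}$, so $d(p_u,p_{g^{-1}})\leq3\eta$ by \eqref{eq:agree}. Altogether $d((f_g)_*p,p)\leq7\eta\leq3k\eta$. Now apply Lemma~\ref{lem:round} with $\rho=3k\eta=3k^3\delta$.
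\end{proof}

\subsection{The Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:order} and the comment after Lemma~\ref{lem:cut}, the lower bounds proved for binary variables in a prescribed order hold in the other settings too.

With listed ranges, part 1 follows from Fact~\ref{fact:source}, since every distribution comes from an $\IE$ model. With free ranges, Lemmas~\ref{lem:sparse} and~\ref{lem:cut} show that a range of polynomial size suffices. Guessing it is an $\NP$-reduction to the listed case.

Part 2 is Proposition~\ref{prop:int}. Part 3 follows from Propositions~\ref{prop:upper} and~\ref{prop:nexp}. For listed ranges, part 4 follows from Propositions~\ref{prop:upper} and~\ref{prop:succ}. For free ranges, membership in $\RE$ is in Proposition~\ref{prop:upper}. For hardness, consider the comp formula
\[
\Pt(\epsilon_D)=1\ \wedge\ \Pt\Big(\bigvee_{u\in K}C=u\Big)=1\ \wedge\ \bigwedge_{u\in K}\Pt(C=u)=\Pt(C=e).
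\]
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the latter with $\delta=0$, it has an $\SW$ model if and only if every point passes $D$ in some finite action. For $D=D_T$, this happens if and only if $T$ halts.

We also owe the reader the free-range entries in the first row of the table in \S\ref{sec:intro}. With no independence assumption, Carath\'eodory's theorem gives a model supported on $m+1$ tuples of functions. Only polynomially many values then occur, so Lemma~\ref{lem:cut} and Fact~\ref{fact:source} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $D=D_T$. If $T$ halts, then $\val(\epsilon_D,k)=1$ by Lemma~\ref{lem:complete}. If not, then Lemma~\ref{lem:sound} gives
\[
\val(\epsilon_D,k)\leq1-\frac{\lambda_T}{3k^5},
\]
even with countable ranges. An approximation to within $\lambda_T/(9k^5)$ would therefore decide whether $T$ halts. For part 2, take the machine in Fact~\ref{fact:AL}(c), and use the displayed bound together with the second half of Lemma~\ref{lem:complete}.
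\end{proof}

\begin{corollary}\label{cor:sep}
\leavevmode
\begin{enumerate}
\item Over $\IE$ models, in the additive languages, there is no $\NP$-reduction from counterfactual to probabilistic satisfiability.
\item Over $\SW$ models, in all four languages, there is no $\NP$-reduction from counterfactual to probabilistic or interventional satisfiability, even for binary variables.
\item With free ranges, the counterfactual formulas valid in all $\SW$ models have no sound and complete effective proof system.
\item With free ranges, no algorithm decides, for a formula valid in all $\IE$ models, whether it is valid in all $\SW$ models.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two parts follow from $\NP\neq\NEXP$ and $\ER\neq\SER$. A proof system would make validity, as well as satisfiability, recursively enumerable, and hence decidable. Finally, $\IE$ validity is decidable and is necessary for $\SW$ validity. So an algorithm as in part 4 would decide $\SW$ validity.
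\end{proof}

\begin{remark}
Undecidability does not need Fact~\ref{fact:AL}. By \citet{Slobodskoi}, it is undecidable whether a given word is nontrivial in some finite quotient of a given finitely presented group. Let $D$ say that the relators fix the point and the word does not. Every point passes $D$ in some finite action exactly when there is such a quotient: in one direction use its regular action, and in the other use the group generated by the permutations.
\end{remark}

\begin{remark}
The models of Lemma~\ref{lem:complete} satisfy more than $\SW$. Each $F_i(h)$ is independent of the whole tuple $(F_{i+1},\dots,F_n)$. This is a strong form of sequential ignorability, in which each variable is independent of all later potential outcomes jointly. The soundness proof uses only $\SW$. So Theorem~\ref{thm:bounds} and undecidability hold for every class of models between the two conditions. Of the four functions in these models, only $F_Z$ and $F_X$ are random at all.
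\end{remark}

\section{Conclusion and Outlook}\label{sec:conclusion}

Whether causal reasoning is harder than probabilistic reasoning depends on whether confounding has been ruled out. If it has not, the two are equally hard, as \citet{MII} proved. If it has, counterfactual reasoning is strictly harder. The assumption responsible places no constraint at all on the distribution of the observed variables.

The results also bear on the choice between frameworks. One argument for Robins's model is that it avoids assumptions that no experiment could check. A natural policy is then to derive a conclusion under independent errors and to ask afterwards whether the cross-world assumptions were needed. Corollary~\ref{cor:sep} says that this question has no general algorithmic answer. Likewise, bounds on counterfactuals are often computed by passing to discrete models \citep{ZTB}. Theorem~\ref{thm:bounds} shows that under single-world independence this step can produce a bound that is false for continuous variables, however fine the discretization.

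Several questions remain. Our separation of interventional from probabilistic reasoning holds only if $\NP\neq\ER$. For multiplicative languages over $\IE$ models, the separation of counterfactual from probabilistic reasoning holds only if $\ER\neq\NEXP$. The undecidability proof compares the values of different variables, and we do not know whether equalities between potential outcomes of the same variable would suffice. Finally, the event in the second part of Theorem~\ref{thm:bounds} is obtained indirectly. A small explicit example would show how close this phenomenon comes to the questions that arise in practice.

\end{document}
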